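# Baby Universes Can Hide an Observer in Two Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled double-scaled Sachdev-Ye-Kitaev models were recently argued to hide a heavy particle, the observer, in a baby universe through one first-order transition. That argument compares two disorder-averaged saddles. We compute the leading free energy of the microscopic model exactly, for typical couplings, any attractive coupling strength, and any observer of dimension $\Delta\geq1$. For integer $\Delta$, this proves the proposed transition and extends it to charged observers. For non-integer $\Delta$, two saddles do not always suffice. A third phase can intervene, in which the integer part of the particle is absorbed and its fractional part stays bound in the wormhole. We give the exact condition for this remnant phase and show that no further phase exists. The Holevo information about the observer then falls in two steps. The latent heat equals the temperature times the information lost at the first step, and exceeds it at the second.

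*Introduction.*—Must an observer enter a closed universe all at once? Closed universes can be encoded in entangled holographic systems [1], although the status of this encoding is disputed [2] and seems to depend on including an observer [3]. Sasieta, Swingle, and Vilar López [4] built such a state from a heavy operator and two Sachdev-Ye-Kitaev (SYK) models with a generalized Maldacena-Qi (MQ) coupling [5]. Sontag and Verlinde gave a chord description for the original MQ coupling [6]. Sontag [7] and Bettaque *et al.* [8] traced the wormhole to products of Hamiltonian strings that cancel the string of the operator.

Our starting point is the work of Aguilar-Gutierrez and Mori (AM) [9]. They approximate the averaged norm of the state by two terms: a disk, in which the particle survives, and a handle, in which it is fully absorbed. They find one transition, at $\beta\simeq S_{\rm obs}/\Delta E$, where $S_{\rm obs}$ is the entropy of the observer and $\Delta E$ is the binding energy of the empty wormhole. At this transition the boundary loses all its Holevo information about the observer.

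Three questions remain. The chord rules [10–12] are derived at fixed $\beta$, whereas the transition occurs at $\beta\sim p\log p$, with $p\to\infty$ the interaction order. Partially absorbed particles are left out. Finally, as AM note, their entropy formula for a typical realization requires control of fluctuations. We settle all three at leading order, with the following results.

*(i) Exact free energy*: It is the maximum of three linear functions of $\beta$, for typical couplings and on average.

*(ii) Integer dimension*: The transition of AM holds in the microscopic model, whatever the $\mathbb Z_4$ charge of the observer.

*(iii) Remnant phase*: For non-integer dimension there can be two transitions. This always happens if the empty wormhole is bound and the fractional part of $\Delta$ is small enough.

*(iv) Information and length*: We determine the Holevo information in every phase, and the distribution of the wormhole length in every bound phase.

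*(v) Latent heat*: It is at least the temperature times the information lost, and we compute the excess.

The theorems are proved in the End Matter, from three lemmas proved in the Supplemental Material. We treat the couplings as bosons, a method used to bound the SYK ground-state energy by Basu, Kothari, and Midha [13]; see also Ref. [14].

*Setup.*—Each system has $N$ Majorana fermions, $\{\psi_i,\psi_j\}=2\delta_{ij}$. We take $p\in4\mathbb Z$ to infinity with $2p^2/N\to\lambda>0$, and write $q=e^{-\lambda}$, $\mathcal E=(1-q)^{-1/2}$, and $M=\binom Np$. The states $|S\rangle=\psi^L_S|{\rm TFD}_\infty\rangle$, $S\subseteq\{1,\dots,N\}$, form an orthonormal basis. Strings $\psi_I^L$ and $\psi_I^R$ of size $p$ act on $\psi_S$ by left and right multiplication. The Hamiltonian is

$$H=H_L+H_R-\mu k_u,\qquad H_{L/R}=M^{-1/2}\sum_{|I|=p}g_I\psi_I^{L/R},\tag{1}$$

with independent standard Gaussians $g_I$, whose average we denote by $\mathbb E$. The MQ coupling $k_u$ conjugates by strings of even size $u$. It is diagonal, with eigenvalue $\binom Nu^{-1}\sum_{|I|=u}(-1)^{|I\cap S|}$ on $|S\rangle$. We fix any $\mu>0$ and $\Delta_s=\lim u/p>0$. The main model of AM has $\Delta_s=1/2$ and $\mu=2|\sigma_1|\mathcal E$, in units $J=\sqrt\lambda$.

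The observer is a string of $s=mp+r$ fermions, where $m\geq1$ is a fixed integer, $0\le r<p$, and $r/p\to f\in[0,1)$. Its dimension is $\Delta=m+f$. Setting

$$\Lambda\equiv p\log p,\qquad \beta=b\Lambda,$$

with $b>0$ fixed, its entropy is $S_{\rm obs}=\log\binom Ns=\Delta\Lambda+o(\Lambda)$. Let $P_s$ project onto $|S|=s$. As in AM, we study

$$\mathcal Z={\rm Tr}\,P_se^{-\beta(H+4\mathcal E)},\qquad \rho=\frac{e^{-\beta H/2}P_se^{-\beta H/2}}{{\rm Tr}\,P_se^{-\beta H}}.\tag{2}$$

Up to normalization, $\mathcal Z$ is the squared norm of the Hartle-Hawking state, averaged over the microstates of the observer. The Holevo information of these microstates is $\chi=S(\rho)$. Neither quantity is averaged over $g_I$.

*Binding energy.*—The chord Hilbert space with matter of dimension $\delta\geq0$ is spanned by $a_L^{\dagger n_L}a_R^{\dagger n_R}|\delta\rangle$, with $a_{L/R}|\delta\rangle=0$. The length is $x=\delta+n_L+n_R$. With $y=q^x$, the inner product is fixed by the chord algebra [11,12],

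$$a_ia_i^\dagger-qa_i^\dagger a_i=1,\quad [a_L,a_R]=0,\quad [a_L,a_R^\dagger]=y,\quad ya_i^\dagger=qa_i^\dagger y.\tag{3}$$

The chord Hamiltonian and its binding energy $\varepsilon$ are defined by

$$T_\delta=\sum_{i=L,R}(a_i+a_i^\dagger)-\mu y^{\Delta_s},\qquad E_\delta\equiv\inf{\rm spec}\,T_\delta\equiv-4\mathcal E-\varepsilon(\delta).\tag{4}$$

**Lemma 1.** *The function $\varepsilon$ is nonnegative, continuous, and convex on $[0,\infty)$, and tends to zero at infinity. It is therefore strictly decreasing where positive. The spectral measure of $|\delta\rangle$ reaches $E_\delta$, which is a simple eigenvalue if $\varepsilon(\delta)>0$. For $\Delta_s=1/2$,*

$$q^{\delta/2}(\alpha_0+\alpha_0^{-1})-2\;\le\;\frac{\varepsilon(\delta)}{2\mathcal E}\;\le\;\alpha_\delta+\alpha_\delta^{-1}-2,\tag{5}$$

*where $\alpha_\delta=\max(1,\rho_1q^{\delta/2})$ and $\rho_1=\frac12\big(|\sigma_1|+\sqrt{\sigma_1^2+4q^{1/2}}\big)$.*

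The upper bound is the binding energy of the approximate Krylov chain of AM, which is thus a true bound at every $\lambda$. In particular, $\varepsilon(0)$ is their $\Delta E$ when $\rho_1>1$. In their regime of a heavy particle, $\rho_1\le q^{-\Delta/2}$, we have $\varepsilon(\Delta)=0$ exactly.

*Counting low-energy states.*—To use Eq. (4) at $\beta\sim\Lambda$, we must exclude low-energy states that fixed moments of $H$ cannot see. Multiplication by $\psi_1\cdots\psi_N$ commutes with $H$ and exchanges $S$ with its complement. We therefore define the microscopic length as $x=\min(|S|,N-|S|)/p$, and again set $y=q^x$. Let $\Pi_\delta$ project onto $x<\delta$, and let

$$U=\sum_{i+j\le K}H_L^iH_R^j\,\Pi_\delta\,H_L^iH_R^j,\qquad {\rm rank}\,U\le e^{\delta\Lambda+O(p)}.\tag{6}$$

This operator penalizes strings lighter than $\delta$, together with their dressings by Hamiltonian chords. Let $\mathcal F_n$ be the space of vector-valued polynomials of degree at most $n$ in the $g_I$, with inner product $\mathbb E\langle\cdot|\cdot\rangle$. We set $n_*=\lfloor p^{3/2}\rfloor\gg\Lambda$.

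**Lemma 2.** *For every $\delta\geq0$ and $\eta>0$ there is a fixed $K$ such that, for all large $p$,*

$$H+KU\geq E_\delta-\eta\quad\text{as a quadratic form on }\mathcal F_{n_*}.\tag{7}$$

In effect, at most about $e^{\delta\Lambda}$ states below $E_\delta$ are accessible to the particle.

*Cost of absorption.*—We next bound the overlap of these states with the observer. Call a quantity *negligible* if it is eventually smaller than $e^{-L\Lambda}$ for every fixed $L$. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm.

**Lemma 3.** *Let $Y=P_se^{itH}H_L^iH_R^jP_{s'}$, with $i,j$ fixed and $|t|\le p^{6/5}$. Let $Y_n$ be its component of Hermite degree $n$ in the couplings. If $s'=O(p)$, then $Y_n=0$ for $s'+np<s$, and for each fixed $n$,*

$$\sum_{l\geq n}\mathbb E\|Y_l\|_2^2\le p^{(s+s'-np)/2}e^{O(p)}.\tag{8}$$

*If $N-s'=O(p)$, then $\mathbb E\|Y\|_2^2$ is negligible. The estimates are uniform in $t$ and $s'$.*

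At least $n=\lceil\Delta-\delta\rceil$ strings are needed to reduce the observer to a remnant of dimension $\delta$. In units of $\Lambda$, the exponent in Eq. (8) is then

$$\Sigma(\delta)=\delta-\tfrac12\big[\lceil\Delta-\delta\rceil-(\Delta-\delta)\big].\tag{9}$$

The first term counts the remnants. The second is the cost of making the strings overlap when they supply too many fermions, familiar at $\delta=0$ from Refs. [8,9].

*First-order transitions.*—Entropy and binding energy together determine the free energy.

**Theorem 1.** *Both $\Lambda^{-1}\log\mathcal Z$, in probability, and $\Lambda^{-1}\log\mathbb E\mathcal Z$ converge to*

$$\phi(b)=\max\Big\{\Delta+b\,\varepsilon(\Delta),\;\; f+b\,\varepsilon(f),\;\; -\tfrac{1-f}{2}+b\,\varepsilon(0)\Big\}.\tag{10}$$

The three terms describe an intact particle, a remnant, and an empty wormhole. We write $\delta_*=\Delta$, $f$, or $0$ according to which term dominates. If $\varepsilon(0)=0$ there is no transition, so assume $\varepsilon(0)>0$.

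For $f=0$, the second term already describes the empty wormhole, and the third never dominates. There is exactly one transition, at

$$\beta_{\rm bu}=\frac{S_{\rm obs}}{\varepsilon(0)-\varepsilon(\Delta)}\,[1+o(1)].\tag{11}$$

For a heavy particle, this is the formula of AM. It also covers $s=mp+1$, $mp+2$, and $mp+3$. The $\mathbb Z_4$ selection rule [9] forbids the complete absorption of these charged observers, but it does not shift the transition at leading order.

For $f>0$, the remnant term crosses the other two at

$$b_1=\frac{m}{\varepsilon(f)-\varepsilon(\Delta)},\qquad b_2=\frac{1+f}{2[\varepsilon(0)-\varepsilon(f)]},\tag{12}$$

with $b_1=\infty$ if $\varepsilon(f)=0$. *There are two first-order transitions, at $b_1$ and $b_2$, if and only if $b_1<b_2$.* Otherwise there is one, at $b_0=[\Delta+(1-f)/2]/[\varepsilon(0)-\varepsilon(\Delta)]$.

By Lemma 1, $b_1$ stays finite and $b_2$ diverges as $f\to0^+$. The remnant phase therefore exists in an interval of $\Delta$ above every positive integer. AM keep the first and third terms of Eq. (10), so their single transition for non-integer $\Delta$ is correct precisely when $b_1\geq b_2$.

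As an example, take $\lambda=0.3$, $\Delta_s=1/2$, and $|\sigma_1|=2.02$, one of the couplings used in Ref. [9], with $\Delta=9/4$. In units of $2\mathcal E$, Eq. (5) gives $\varepsilon(0)<0.802$, $\varepsilon(1/4)>0.698$, and $\varepsilon(9/4)<0.288$. The remnant phase thus contains the interval $4.9\le2\mathcal Eb\le6.0$.

*Information and length.*—Two boundary quantities identify the remnant.

**Theorem 2.** *Let $b$ be different from the transition points.*

*(a) In probability, ${\rm Tr}\,\rho H\to E_{\delta_*}$ and*

$$\chi/S_{\rm obs}\to\delta_*/\Delta.\tag{13}$$

*(b) If $\varepsilon(\delta_*)>0$, the distribution of $x$ in the averaged state $\mathbb E[\mathcal Ze^{-itH}\rho e^{itH}]/\mathbb E\mathcal Z$ converges to its distribution in the ground state of $T_{\delta_*}$, uniformly for $|t|\le p$.*

Between the two transitions, the boundary keeps the fraction $f/\Delta$ of the information, one ninth in the example. The length is then stationary and supported on $f,f+1,f+2,\dots$. At $b_2$ its support shifts to the integers, and the remaining information is lost.

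*Latent heat.*—The latent heat $Q_L$ is the jump of $\varepsilon(\delta_*)$. Let $\chi_{\rm lost}$ be the jump of $\chi$. Equations (10) and (13) give, up to $o(\Lambda)$,

$$\beta Q_L=\begin{cases}\chi_{\rm lost}&\text{for }f=0,\text{ and at }b_1,\\[2pt] \chi_{\rm lost}+\frac{1-f}{2}\Lambda&\text{at }b_2\text{ or }b_0.\end{cases}\tag{14}$$

The relation of AM for integer $\Delta$ is thus a case of equality in $Q_L\geq\chi_{\rm lost}/\beta$. The excess is the overlap cost in Eq. (9).

*Discussion.*—Hamiltonian strings remove fermions from the observer in blocks of $p$. Because the binding energy is convex, all complete blocks leave at the same temperature. The last, incomplete block is more costly to remove and can stay behind. This is why there are at most two steps.

Our statements concern the boundary theory. We take from AM the interpretation of absorption as entry into a closed universe, and do not derive it. In a different regime, Ref. [7] reserves that interpretation for a saddle with many more chords. Our accuracy is $o(p\log p)$ at fixed $\lambda$, $\mu$, $\Delta_s$, and $\Delta$. It does not resolve the $O(p)$ term of $S_{\rm obs}$ or the logarithmic corrections estimated by AM, which matter at small $p$. We have not treated the other q-Askey couplings of Refs. [9,15].

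**References**

[1] S. Antonini, M. Sasieta, and B. Swingle, arXiv:2307.14416.

[2] S. Antonini and P. Rath, arXiv:2408.02720.

[3] D. Harlow, M. Usatyuk, and Y. Zhao, arXiv:2501.02359.

[4] M. Sasieta, B. Swingle, and A. Vilar López, arXiv:2512.00149.

[5] J. Maldacena and X.-L. Qi, arXiv:1804.00491.

[6] A. Sontag and H. Verlinde, arXiv:2605.05291.

[7] A. Sontag, arXiv:2610.36032.

[8] V. Bettaque, M. Sasieta, B. Swingle, and A. Vilar López, arXiv:2610.20699.

[9] S. E. Aguilar-Gutierrez and T. Mori, arXiv:2611.10112.

[10] M. Berkooz, M. Isachenkov, V. Narovlansky, and G. Torrents, arXiv:1811.02584.

[11] H. W. Lin, arXiv:2208.07032.

[12] H. W. Lin and D. Stanford, arXiv:2307.15725.

[13] A. Basu, P. K. Kothari, and S. Midha, arXiv:2607.27185.

[14] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, and R. Wang, arXiv:2610.01982.

[15] S. E. Aguilar-Gutierrez, T. Kukolj, and J. Seitz, arXiv:2605.13956.

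[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Secs. 1.3 and 7.3.

[17] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[18] R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 14.8.

## End Matter

*Conventions.*—Constants $c,C>0$ are independent of $p$. For $s'=O(p)$, Stirling's formula gives $\binom N{s'}=p^{s'}e^{O(p)}$. The Supplemental Material shows that

$$\Pr(\|H_{L/R}\|>v)\le e^{-cNv^2}\qquad(v\geq C).\tag{15}$$

Hence $\mathbb E\|H\|^k\le C^k$ and $\mathbb Ee^{\tau\|H\|}\le Ce^{C\tau}$ for $0\le k,\tau\le N$. Let $\mathcal G$ be the event $\|H_{L/R}\|\le C$. Since $N\gg\Lambda$, its complement contributes negligibly to $\mathbb E\mathcal Z$.

A *filter* is a fixed, compactly supported function $F(E)=\int\hat F(t)e^{itE}dt$ with $|\hat F(t)|\le Ce^{-|t|^{9/10}}$. Nonnegative filters with arbitrarily small support exist [16]. By convolution, filters approximate any test function, and can equal one on a given interval while vanishing slightly outside it. Times $|t|>p^{6/5}$ contribute negligibly to a filter, so Lemma 3 also holds with $F(H)$ in place of $e^{itH}$.

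*Upper bound on the free energy.*—Define $\nu(E)={\rm Tr}\,P_s\mathbf 1[H\le E]$. Fix $\delta\in[0,\Delta]$ and $E<E_\delta$. Choose $\eta<E_\delta-E$, and a filter supported below $E_\delta-\eta$ that equals one on $[-C,E]$. On $\mathcal G$, we have $\nu(E)\le\|P_sF(H)\|_2^2$.

Let $G=H+KU$ as in Lemma 2, and let $G_*$ be its compression to $\mathcal F_{n_*}$. Then $F(G_*)=0$, and $\|G_*\|\le C$ by Eq. (S2) below. Since $G$ has degree at most $2K$ in the couplings, $G^l|S\rangle=G_*^l|S\rangle$ for $l\le k\equiv\lfloor n_*/2K\rfloor$. By Taylor's theorem, $e^{itG}|S\rangle$ and $e^{itG_*}|S\rangle$ differ by at most $2(C|t|)^k/k!$ in root mean square. This is negligible for $|t|\le p^{6/5}$, so $\mathbb E\|P_sF(G)\|_2^2$ is negligible.

Duhamel's formula gives

$$F(H)=F(G)-iK\int dt\,\hat F(t)\int_0^tdv\;e^{ivH}Ue^{i(t-v)G}.\tag{16}$$

Multiply on the left by $P_s$ and insert Eq. (6). On $\mathcal G$, the factors to the right of $\Pi_\delta$ are bounded. The remaining factors are those of Lemma 3, with $s'<\delta p$ or $N-s'<\delta p$. In the first case, the degrees below $\lceil\Delta-\delta\rceil$ vanish for large $p$. Therefore

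$$\mathbb E[\nu(E)\mathbf 1_{\mathcal G}]\le e^{\Sigma(\delta)\Lambda+o(\Lambda)}\qquad(E<E_\delta).\tag{17}$$

For $\delta=0$ we have $U=0$, and the left side is negligible.

Now fix any $\eta>0$. By continuity, we can choose $0=\delta_0<\dots<\delta_l=\Delta$ with $E_{\delta_k}-E_{\delta_{k-1}}\le\eta$. Divide the spectrum at the points $E_{\delta_k}-\eta$. The lowest part is negligible, the intermediate parts obey Eq. (17), and the highest has total weight at most $\binom Ns$. Letting $\eta\to0$,

$$\limsup\Lambda^{-1}\log\mathbb E\mathcal Z\le\sup_{0\le\delta\le\Delta}[\Sigma(\delta)+b\,\varepsilon(\delta)].\tag{18}$$

On $[f,\Delta]$ we have $\Sigma(\delta)\le\delta$, with equality at both ends. On $[0,f)$, the function $\Sigma(\delta)=(\delta+f-1)/2$ lies below the line joining $\Sigma(0)$ to $\Sigma(f)=f$. Since $\varepsilon$ is convex, the supremum is attained at $0$, $f$, or $\Delta$, and equals $\phi(b)$. Markov's inequality gives the same upper bound in probability.

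*Lower bound on the free energy.*—For each term of Eq. (10), choose a set $W$ of size $s'$ and strings $I_1,\dots,I_n$ of size $p$ with $|W\triangle I_1\triangle\cdots\triangle I_n|=s$:

- For $\delta=\Delta$, take $s'=s$ and $n=0$.
- For $\delta=f$, take $s'=r$ and $n=m$, with all sets disjoint.
- For $\delta=0<f$, take $s'=s\bmod4$ and $n=m+1$. Let $I_1$ and $I_2$ share $(s'+np-s)/2$ indices, an even number, with no other overlaps.

In each case, all these strings commute. The probability that independent uniform strings form the pattern is $p^{-(s'+np-s)/2}e^{O(p)}$. With $|\zeta\rangle=\psi^L_{I_1}\cdots\psi^L_{I_n}|W\rangle$ and $\partial_I=\partial/\partial g_I$, define

$$\gamma_p[F]=M^{n/2}\,\mathbb E\,\partial_{I_1}\cdots\partial_{I_n}\langle\zeta|F(H)|W\rangle.\tag{19}$$

By permutation symmetry, this is the same for all realizations of the pattern. We first show that it has a nonzero limit for some filter supported below $E_\delta+\eta$.

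Take $F(E)=(-E)^k$ and apply Wick's theorem. Each contraction and each MQ insertion carries an independent uniform string, which appears twice. Removing these strings produces signs given by their overlaps with each other and with products of the fixed strings. As in the usual chord rules [10], the overlaps become independent Poisson variables, so the average of the signs tends to a power of $q$. The fixed strings commute, and their product cancels against $\zeta$. The number of Hamiltonian insertions has the parity of $n$. Every diagram thus has a limit of sign $(-1)^n$. The diagrams in which $I_1,\dots,I_n$ act last, on the left and in this order, sum to $(-1)^n\langle\delta|(-T_\delta)^{k-n}|\delta\rangle$.

Duhamel's formula gives $|\gamma_p[e^{-zE}]|\le(2|z|)^n\,\mathbb Ee^{|{\rm Re}\,z|\|H\|}$. By Eq. (15) and the convergence of the Taylor coefficients, these functions converge locally uniformly to an entire function $\gamma(z)$. It obeys

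$$|\gamma(z)|\le C|z|^ne^{C|{\rm Re}\,z|},\qquad(-1)^n\gamma^{(n)}(\tau)\geq\langle\delta|e^{-\tau T_\delta}|\delta\rangle\quad(\tau>0).\tag{20}$$

By the Paley-Wiener-Schwartz theorem [16], the first bound makes $\gamma$ the Laplace transform of a compactly supported distribution $D$. If $D$ vanished below $E_\delta+\eta$, then $\gamma^{(n)}(\tau)$ would be $O(e^{-\tau(E_\delta+\eta/2)})$. This contradicts the second bound and Lemma 1. Hence some filter supported below $E_\delta+\eta$, with $|F|\le1$, has $\gamma_p[F]\to D(F)\neq0$.

Set $Y=P_sF(H)P_{s'}$, so that $\nu(E_\delta+\eta)\geq\|Y\|_2^2$. Its components of degree below $n$ vanish. Summing the coefficients (19) over $W$ and the patterns, as in Eq. (S4), gives

$$\mathbb E\|Y_n\|_2^2\geq p^{(s+s'-np)/2}e^{-O(p)}=e^{\Sigma(\delta)\Lambda+o(\Lambda)}.\tag{21}$$

By Lemma 3, the higher degrees have a mean square smaller by a factor $p^{-p/2}e^{O(p)}$.

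The Carbery-Wright inequality [17] states that a nonzero, nonnegative polynomial $X$ of degree $d\geq1$ in Gaussians obeys $\Pr(X\le\theta\,\mathbb EX)\le Cd\,\theta^{1/d}$, with a universal constant $C$. Apply it to $X=\|Y_n\|_2^2$ with $\theta=1/p$; for $n=0$, $X$ is deterministic. Apply Markov's inequality to the higher degrees. With probability tending to one, $\nu(E_\delta+\eta)\geq e^{\Sigma(\delta)\Lambda-o(\Lambda)}$. Since $\mathcal Z\geq\nu(E_\delta+\eta)e^{\beta[\varepsilon(\delta)-\eta]}$ and $\eta$ is arbitrary, the lower bound holds in probability, and hence on average. This proves Theorem 1. ∎

*Observer information.*—We have ${\rm Tr}\,\rho\,e^{-\theta\Lambda(H+4\mathcal E)}=\mathcal Z(b+\theta)/\mathcal Z(b)$, and $\phi$ is linear near $b$. Chernoff's bound with small $\theta$ of either sign shows that the energy concentrates at $E_{\delta_*}$, with exponentially small tails. This holds both for typical $\rho$ and for the averaged state.

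Since $\rho\le e^{-\beta(H+4\mathcal E)}/\mathcal Z$, operator monotonicity of the logarithm gives

$$\chi\geq\log\mathcal Z+\beta\,{\rm Tr}\,\rho(H+4\mathcal E)=\Sigma(\delta_*)\Lambda+o(\Lambda).$$

This is the required lower bound for $\delta_*=\Delta$ or $f$. For $\delta_*=0$ we use $\chi\geq0$.

The upper bound for $\delta_*=\Delta$ is $\chi\le\log{\rm rank}\,\rho=S_{\rm obs}$. Otherwise $\varepsilon(\delta_*)>0$, so $E_\delta>E_{\delta_*}$ for every $\delta\in(\delta_*,\Delta]$. Take $F$ as in Eq. (16), equal to one near $E_{\delta_*}$. Then ${\rm Tr}\,\rho\,|1-F(H)|^2\to0$.

Multiply Eq. (16) by $e^{-\beta H/2}$ on the left and $P_s$ on the right, and expand $e^{(iv-\beta/2)H}$ to order $n_*$. With probability tending to one, $e^{-\beta H/2}F(H)P_s$ differs negligibly from a matrix with range in ${\rm span}\{H^k\,{\rm ran}\,U:k\le n_*\}$. Thus $\rho$ has weight $1-o(1)$ on a subspace of dimension $e^{\delta\Lambda+O(p)}$. Its rank is $e^{O(\Lambda)}$, so $\chi\le\delta\Lambda+o(\Lambda)$. Letting $\delta\downarrow\delta_*$ proves Theorem 2(a). ∎

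*Wormhole length.*—Regard the vectors $e^{-(\beta/2+it)H}|S\rangle$, $|S|=s$, as functions of the couplings. Their normalized mixture reproduces the averaged state. By Taylor's theorem and Eq. (15), it lies in $\mathcal F_{n_*}$ up to a negligible error. Along any subsequence, the construction of the Supplemental Material gives a limiting state on the decomposition (S3).

Its energy is exactly $E_{\delta_*}<-4\mathcal E$. This excludes $\ker y$ and all sectors of dimension above $\delta_*$.

Now take $\delta<\delta_*$, so that $\Sigma(\delta_*)=\delta_*$. On the window $|H-E_{\delta_*}|\le\eta$, the operator $\mathcal Z\rho/\mathbb E\mathcal Z$ is at most $e^{-(\delta_*-b\eta)\Lambda+o(\Lambda)}$. On the other hand, $\mathbb E\,{\rm Tr}\,U\le e^{\delta\Lambda+O(p)}$. The weight outside the window vanishes, and $\langle U^2\rangle$ is bounded. For small $\eta$, we obtain $\langle U\rangle\to0$ for every fixed $K$. As in the proof of Lemma 2, this excludes the sectors below $\delta$. Only copies of the unique ground state of $T_{\delta_*}$ remain, which proves Theorem 2(b). ∎

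## Supplemental Material

*Proof of Lemma 1.*—Conjugating $-T_\delta$ by $(-1)^{n_L+n_R}$ gives $B=a+a^\dagger+\mu y^{\Delta_s}$, with $a=a_L+a_R$. By Eq. (3), the coefficients of $B$ in the chord basis and the inner products of basis vectors are nonnegative. The moments $w_k(\delta)=\langle\delta|B^k|\delta\rangle$ are positive combinations of terms $q^{c\delta}$ with $c\geq0$.

A basis vector $v$ with $n$ chords obeys $\langle v|B^k|v\rangle\le w_{k+2n}$, so $\|B\|=\sup_kw_{2k}^{1/2k}$. The odd moments are nonnegative, so the spectral measure of $|\delta\rangle$ reaches $+\|B\|=-E_\delta$.

Each $w_{2k}^{1/2k}$ is continuous, nonincreasing, and log-convex in $\delta$. Their supremum is convex, nonincreasing, and lower semicontinuous, hence continuous also at $\delta=0$. Dropping the terms with $c>0$ leaves two independent double-scaled SYK models, so $\|B\|\geq4\mathcal E$. Since $\|a_i\|\le\mathcal E$, we also have $\|B\|\le4\mathcal E+\mu q^{\Delta_s\delta}$. The operator $y^{\Delta_s}$ is compact, so $\|B\|$ is an isolated eigenvalue whenever it exceeds $4\mathcal E$. It is simple by the Perron-Frobenius theorem, because $B$ is nonnegative and irreducible.

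For $\Delta_s=1/2$, every term of $w_k$ has $c\le k/2$. Thus $|E_\delta|\geq q^{\delta/2}|E_0|$. For the upper bound, let $\kappa=(1+q)/2$ and $\tilde a=a_L-a_R$. Equation (3) gives

$$aa^\dagger=2+2y+\kappa\,a^\dagger a-(1-\kappa)\,\tilde a^\dagger\tilde a.$$

The norm $h_n$ of $a^\dagger$ from $n-1$ to $n$ chords therefore obeys $h_{n+1}^2\le2+2q^{n+\delta}+\kappa h_n^2$, with $h_0=0$. Solving this recursion and using $\kappa\geq q^{1/2}$,

$$\frac{h_n^2}{4\mathcal E^2}\le1-q^{n+\delta}-\kappa^n(1-q^\delta)\le(1-q^{n/2})(1+q^{\delta+n/2}).$$

Hence $\|B\|/2\mathcal E$ is at most the norm of the Jacobi matrix with these squared off-diagonal entries and diagonal $|\sigma_1|q^{(n+\delta)/2}$. At $\delta=0$ the two operators coincide. As AM observed, this is the Al-Salam-Chihara recurrence in base $q^{1/2}$, with parameters $\rho_1q^{\delta/2}$ and $-q^{(\delta+1)/2}/\rho_1\in(-1,0)$. The top of its spectrum is $\alpha_\delta+\alpha_\delta^{-1}$ [18]. This proves Eq. (5). ∎

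*Couplings as bosons.*—The norm bound in this paragraph follows Ref. [13]. On functions of the couplings, write $g_I=c_I+c_I^\dagger$, so that the Hermite degree is $\hat n=\sum_Ic_I^\dagger c_I$. Then $H_i=A_i+A_i^\dagger$, with $A_i=M^{-1/2}\sum_Ic_I\psi_I^i$. Drop the side label, and set $d_I=c_I\psi_I$ and $\Gamma_{IJ}=(-1)^{|I\cap J|}/M$. We have

$$AA^\dagger=1+\sum_{I,J}\Gamma_{IJ}\,d_J^\dagger d_I.\tag{S1}$$

Functions of $I$ split into inequivalent irreducible representations of the permutation group, of dimensions $\binom Nj-\binom N{j-1}$ for $0\le j\le p$. On each, $\Gamma$ is a scalar $\theta_j$. The constant function gives $\theta_0\to q$. The function $\mathbf 1[1\in I]-\mathbf 1[2\in I]$ gives $\theta_1=-(2p/N)[q+o(1)]<0$. Since ${\rm Tr}\,\Gamma^2=1$, the others obey $|\theta_j|\le2/N$.

Therefore $AA^\dagger\le1+\theta_0A^\dagger A+2\hat n/N$. Induction on the degree gives

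$$\|A^\dagger|_{\mathcal F_n}\|^2\le\frac{1+2n/N}{1-\theta_0}.\tag{S2}$$

Consequently, $\mathbb E\,{\rm Tr}\,H_i^{2k}\le2^N[C(1+k/N)]^k$. Markov's inequality with $k$ a small multiple of $Nv^2$ gives Eq. (15).

*The chord algebra in operator norm.*—We show that the following relations hold on $\mathcal F_{2n_*}$, with errors that vanish in operator norm:

1. $k_u=y^{\Delta_s}$, $[A_L,A_R]=0$, and $[A_L,A_R^\dagger]=y$;
2. $yA_i^\dagger=qA_i^\dagger y$;
3. $y(A_iA_i^\dagger-qA_i^\dagger A_i-1)y=0$.

We fix an integer $L$ and let $L\to\infty$ after $p\to\infty$. By the complement symmetry, the region $x\le L$ reduces to $|S|\le Lp$.

*Relation 1.* For $|S|\le Lp$, the Poisson limit of $|I\cap S|$ gives $k_u-y^{\Delta_s}\to0$ uniformly. For $x>L$, pair $Lp$ indices in $S$ with $Lp$ indices outside it. Exchanging the members of the first pair that $I$ splits reverses $(-1)^{|I\cap S|}$. So $|k_u|$ is at most the probability that $I$ splits no pair, which tends to $q^{L\Delta_s}$. The other two statements follow from the exact identities $[A_L,A_R]=0$ and $[A_L,A_R^\dagger]=k_p$.

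*Relation 2.* On $x>L$, both sides are $O(q^L)$. The difference is $\sum_Ic_I^\dagger X_I$, with $X_I=M^{-1/2}(y\psi_I-q\psi_Iy)$. For $|S|\le Lp$, the string $\psi_I$ changes $x$ by $1-2|I\cap S|/p$, and $|I\cap S|$ has bounded second moment. The diagonal operator $\sum_IX_I^\dagger X_I$ is thus $O(p^{-2})$ there. By the Cauchy-Schwarz inequality, the squared norm of the difference is at most $(2n_*+1)\,O(p^{-2})\to0$.

*Relation 3.* Let $\Gamma'_{IJ}=\Gamma_{IJ}-\theta_0/M$, so that $\|\Gamma'\|\to0$ and $|\Gamma'_{IJ}|\le2/M$. By Eqs. (S1) and (S2), it suffices to show $\langle\xi|\Gamma'|\xi\rangle\to0$ for $\xi=(d_I\Phi)_I$, uniformly over unit vectors $\Phi\in\mathcal F_{2n_*}$ supported on $|S|\le Lp$.

A component of $\xi$ is labeled by $I$, the remaining bosons, and $S'=S\triangle I$. Call it good if $I$ shares at most $\sqrt p$ indices with $S'$ and with each remaining boson. For a given basis state of $\Phi$, the good strings $I$ lie almost inside $S$ and are almost disjoint. By inclusion-exclusion there are at most $L+1$ of them, so $\|\xi_{\rm good}\|^2\le L+1$.

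For fixed $S'$ and remaining bosons, the bad strings form a fraction $\omega\le Cn_*C^{\sqrt p}/\lfloor\sqrt p\rfloor!$ of all strings. The corresponding columns of $\Gamma'$ have Hilbert-Schmidt norm at most $2\sqrt\omega$. Since $\|\xi\|^2\le2n_*$,

$$|\langle\xi|\Gamma'|\xi\rangle|\le(L+1)\|\Gamma'\|+O(n_*\sqrt\omega)\to0.$$

*Limiting states.*—Take any sequence of normalized states on $\mathcal F_{n_*}$. Along a subsequence, the expectations of all words in $A_i$, $A_i^\dagger$, and continuous functions of $y$ converge. Words of fixed length stay within $\mathcal F_{2n_*}$. The Gelfand-Naimark-Segal construction then gives a unit vector $\Phi$ and operators $a_i$ and $0\le y\le1$ that satisfy relations 1–3 exactly. By Eq. (S2), $\|a_i\|\le\mathcal E$. The limit of $H$ is the operator $T$ given by the formula in Eq. (4).

By relation 2, $\ker y$ is invariant under $a_i$ and $a_i^\dagger$, and $T\geq-4\mathcal E$ on it. On its orthogonal complement, the full algebra (3) holds, with $y=q^x$ and $x\geq0$.

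Let $\mathcal V$ be the common kernel of $a_L$ and $a_R$ in this complement. It is invariant under $y$. The vectors $a_L^{\dagger i}a_R^{\dagger j}v$, $v\in\mathcal V$, span a subspace invariant under the whole algebra. They span the entire complement. Otherwise there would be a nonzero vector of bounded $x$ orthogonal to them. Each $a_i$ lowers $x$ by one, so repeated lowering would produce a nonzero element of $\mathcal V$ orthogonal to $\mathcal V$.

Equation (3) fixes the inner products of these vectors. Diagonalizing $x$ on $\mathcal V$ therefore gives

$$T\cong T|_{\ker y}\oplus\int^\oplus T_{\delta'},\tag{S3}$$

a direct integral, with multiplicities, over dimensions $\delta'\geq0$.

*Proof of Lemma 2.*—Suppose it fails for some $\delta$ and $\eta$. Then there are unit vectors in $\mathcal F_{n_*}$, along a sequence $p,K\to\infty$, with $\langle H+KU\rangle<E_\delta-\eta$. By Eq. (S2), $\langle H\rangle$ is bounded, so $\langle U\rangle\to0$. A limiting vector $\Phi$ has energy at most $E_\delta-\eta$. It is orthogonal to $(a_L+a_L^\dagger)^i(a_R+a_R^\dagger)^jv$ for all $i,j$ and all $v$ supported on $x<\delta$.

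For $v\in\mathcal V$, normal ordering writes this vector as $a_L^{\dagger i}a_R^{\dagger j}v$ plus terms with fewer creation operators acting on functions of $y$ times $v$. By induction on $i+j$, $\Phi$ is orthogonal to all sectors of Eq. (S3) with $\delta'<\delta$. On the other sectors and on $\ker y$, Lemma 1 gives $T\geq E_\delta$. This is a contradiction. ∎

*Proof of Lemma 3.*—For a matrix element $X=\langle S|Y|W\rangle$, the Hermite expansion gives

$$\mathbb E|X_l|^2=\frac1{l!}\sum_{I_1,\dots,I_l}\big|\mathbb E\,\partial_{I_1}\cdots\partial_{I_l}X\big|^2.\tag{S4}$$

The ensemble is invariant under a sign flip of any one fermion. A term therefore vanishes unless $S=W\triangle I_1\triangle\cdots\triangle I_l$. In particular, $Y_l=0$ if $lp<|s-s'|$.

Each derivative inserts an operator of norm at most $2M^{-1/2}$. Duhamel's formula, the Leibniz rule, and Eq. (15) bound each averaged derivative by $C(Cp^{6/5})^lM^{-l/2}$. Hence

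$$\mathbb E\|Y_l\|_2^2\le Cp^{3l}\binom N{s'}\pi_l,\tag{S5}$$

where $\pi_l$ is the probability that $l$ independent uniform strings take $W$ to size $s$. This random walk also appears in Refs. [7,8]. We consider three ranges of $l$.

*Fixed $l$, with $s'=O(p)$.* Draw the $lp$ indices one by one. At least $(s'+lp-s)/2$ draws must hit $W$ or an earlier index. Each does so with conditional probability $O(1/p)$. A union bound over the positions of these draws gives $\pi_l\le p^{-(s'+lp-s)/2}e^{O(p)}$. Thus Eq. (S5) is at most $p^{(s+s'-lp)/2}e^{O(p)}$.

*Large $l\le n_*$.* Let $k=\min(l,\lfloor p^{3/4}\rfloor)$. For any set $V$,

$$\Pr(I_1\triangle\cdots\triangle I_k=V)\le(32kp/N)^{kp/4}\le p^{-kp/20}.$$

Indeed, for $kp/2\le|V|\le kp$, symmetry bounds the probability by $\binom N{|V|}^{-1}\le(kp/N)^{kp/2}$. For smaller $V$, at least $kp/4$ draws repeat an earlier index, which has probability at most $2^{kp}(2kp/N)^{kp/4}$.

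Conditioning on the other $l-k$ strings gives $\pi_l\le\binom Nsp^{-kp/20}$. Since $l\le2kp^{3/4}$, Eq. (S5) is at most $e^{O(\Lambda)}p^{-kp/21}$. For a sufficiently large fixed $l_0$, the sum over $l_0\le l\le n_*$ is below the right side of Eq. (8). If $N-s'=O(p)$, only $l\geq cp$ contributes, and the sum is negligible.

*Degrees $l>n_*$.* These come only from the Taylor remainder of $e^{itH}$ at order $k=n_*-i-j$. By Eq. (15), their root mean square Hilbert-Schmidt norm is at most $e^{O(\Lambda)}(C|t|)^k/k!$, which is negligible. Adding the three ranges proves the lemma. ∎
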